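\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\defeq}{\triangleq}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Degrees of Freedom of Compute-and-Forward by Rounding and Pigeonholing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In compute-and-forward, $K$ relays listen to $K$ transmitters over a
Gaussian channel and decode deterministic functions that together determine
all messages. Niesen and Whiting proved that $K$ degrees of freedom are
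achievable for almost every channel matrix. Their proof rests on real
interference alignment and Diophantine approximation on manifolds. We give a
short, elementary proof that uses neither. Each relay decodes the sum of the
separately rounded signals arriving from the transmitters, and the pigeonhole
principle supplies codebooks on which these sums are far apart. The argument
also proves more: for every channel matrix and every power, the computation
capacity is within $2K^2\log(8K)$ bits of the multiple-input multiple-output
(MIMO) upper bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A wireless relay hears a noisy superposition of several transmissions.
Decoding an individual message makes it suffer from the interference, and
forwarding what it hears passes the noise on. In \emph{compute-and-forward}
\cite{nazer11}, the relay instead decodes a function of the messages. The
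functions decoded by the different relays must jointly determine the
messages. The largest sum rate at which this can be done is the
\emph{computation capacity}.

The lattice scheme of Nazer and Gastpar \cite{nazer11} replaces the real
channel gains by integers and treats the mismatch as noise. This noise grows
with the signal. Niesen and Whiting \cite{niesen12} showed that, with $K$
transmitters and $K$ relays, the scheme has at most $2/(1+1/K)$ degrees of
freedom for almost all gains. Ordentlich, Erez, and Nazer \cite{ordentlich14}
later lowered this bound to one.

The main theorem of \cite{niesen12} is that the computation capacity
nevertheless has $K$ degrees of freedom for almost all gains. Its proof adapts
real interference alignment \cite{motahari14}. Each message is split into
$L^{K^2}$ streams, modulated on monomials in the gains. The minimum distance
at the relays is controlled by the Khintchine--Groshev theorem on manifolds
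\cite{bernik01,beresnevich02}, an outer code removes the remaining errors, a
double induction establishes invertibility, and finally $L$ is sent to
infinity. We know of no other proof for constant gains. For time-varying
Rayleigh fading, Niesen, Nazer, and Whiting \cite{niesen13} obtained a
constant gap by aligning signals across time slots.

In this paper, we prove the theorem without alignment. Rather than round the
gain $h_{m,k}$ from transmitter $k$ to relay $m$, we round its product with
the codeword $\bm{x}_k$, and ask relay $m$ for
\[
    \bm{u}_m=\sum_{k=1}^K\floor{h_{m,k}\bm{x}_k}.
\]
The rounding error is less than $K$ per symbol, whatever the power. Hence the
vectors $\bm{u}_m$ determine the inputs if these are suitably spaced. For the
same reason, a checksum with a constant number of bits per symbol is all that
relay $m$ lacks to recover $\bm{u}_m$. If the checksum is additive, it is a
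sum of $K$ terms, each controlled by one transmitter. Each transmitter can
therefore fix its terms in advance, by keeping only the codewords that give
them their most frequent values.

The ingredients have precedents. Sums of separately rounded signals define the
\emph{discrete superposition model}, introduced by Bresler and Tse
\cite{bresler08} and developed by Anand and Kumar \cite{anand11}, whose work
is the closest to ours in method. For relay networks with one source, they
prune the source's codebook until every relay can decode its output in that
model. (They also treat interference networks, where each receiver wants one
message.) Their relay pruning is a condition on the received sums. Applied to
independent transmitters, it would leave a set of codeword tuples that need
not be a product of codebooks. We obtain a product by using an additive
checksum, which is the device of K\"orner and Marton \cite{korner79}; it has
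been applied to sums of quantized sources in \cite{krithivasan09}. Our
contribution is this combination and its use for the computation capacity.

Section~\ref{sec:defs} defines the problem, and Section~\ref{sec:main} states
the results. Sections~\ref{sec:prelim} and~\ref{sec:proof1} contain the
complete proof of the main theorem. Section~\ref{sec:proof2} gives a variant
with linear functions, and Section~\ref{sec:conclusion} concludes. The
appendix, which is independent of the rest, reproves the bound on the lattice
scheme.

\section{Problem Statement and Notation}
\label{sec:defs}

\subsection{Notational Conventions}

Bold letters denote vectors and matrices. The Euclidean norm is
$\norm{\cdot}$, and $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ are the
$\ell_1$ and $\ell_\infty$ norms. The floor of a vector is taken
componentwise. We write $\Z_p$ for the integers modulo $p$. Logarithms are
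binary.

\subsection{Problem Statement}

We use the model of \cite{niesen12}. Over a block of length $T$, relay
$m\in\{1,\ldots,K\}$ observes
\begin{equation}
    \label{eq:channel}
    \bm{y}_m=\sum_{k=1}^K h_{m,k}\bm{x}_k+\bm{z}_m\in\R^T.
\end{equation}
The matrix $\bm{H}=(h_{m,k})\in\R^{K\times K}$ is fixed and known to all
nodes. The entries of the noise vectors $\bm{z}_m$ are independent standard
Gaussians.

The messages $w_1,\ldots,w_K$ are independent, and $w_k$ is uniform on a set
of size $W_k$. Transmitter $k$ maps $w_k$ to a codeword $\bm{x}_k$ with
$\norm{\bm{x}_k}^2\leq TP$. Relay $m$ uses $\bm{y}_m$ to estimate a
deterministic function $a_m(w_1,\ldots,w_K)$. We require the functions to be
\emph{invertible}, meaning that $(a_1,\ldots,a_K)$ is injective on message
tuples. An error occurs if some relay's estimate is wrong. The \emph{rate} is
$\frac{1}{T}\sum_k\log(W_k)$.

A rate $R$ is \emph{achievable} if, for every $\eta>0$, some code and some
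invertible functions have rate at least $R$ and error probability below
$\eta$. The \emph{computation capacity} $C(\bm{H},P)$ is the supremum of the
achievable rates, and its \emph{degrees of freedom} are the limit of
$C(\bm{H},P)/\frac12\log(P)$ as $P\to\infty$.

The functions need not be linear \cite[Section~II-B]{niesen12}. Since their
domain grows with the block length, they are chosen together with the code, as
is spelled out in \cite[Section~II-B]{niesen13}. Theorem~\ref{thm:linear}
below covers the more restrictive setting in which one linear function is
fixed beforehand and applied symbol by symbol.

\section{Main Results}
\label{sec:main}

Our benchmark is the MIMO rate with independent inputs,
\[
    \bar{C}(\bm{H},P)\defeq\tfrac12\log\det\bigl(\bm{I}+P\bm{H}^\T\bm{H}\bigr).
\]

\begin{theorem}
    \label{thm:main}
    For every $K\geq 1$, every $\bm{H}\in\R^{K\times K}$, and every $P>0$,
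    \[
        \bar{C}(\bm{H},P)-2K^2\log(8K)\leq C(\bm{H},P)\leq\bar{C}(\bm{H},P).
    \]
\end{theorem}

In particular, the number of degrees of freedom is always the rank of
$\bm{H}$. Suppose that $\bm{H}$ is invertible, as almost every matrix is. For
$P\geq 1$, each eigenvalue $\lambda$ of $\bm{H}^\T\bm{H}$ satisfies
$P\lambda\leq 1+P\lambda\leq P(1+\lambda)$. Theorem~\ref{thm:main} thus gives
\[
    \frac{K}{2}\log(P)-c_2\leq C(\bm{H},P)\leq\frac{K}{2}\log(P)+c_3,
\]
with the positive constants
$c_2\defeq\max\{1,\,2K^2\log(8K)-\log\abs{\det(\bm{H})}\}$ and
$c_3\defeq\bar{C}(\bm{H},1)$. Since $\log(P)\geq 1$ for $P\geq 2$, it follows
that
\begin{equation}
    \label{eq:nw}
    \frac{K}{2}\log(P)-c_2\log^{\frac{K^2}{1+K^2}}(P)
    \leq C(\bm{H},P)\leq\frac{K}{2}\log(P)+c_3
    \qquad\text{for all $P\geq 2$}.
\end{equation}
This is the full statement of \cite[Theorem~2]{niesen12}, including its
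second-order terms.

\begin{example}
    Let $K=2$, $h_{1,1}=h_{2,2}=1$, and let the inputs be integer vectors. The
    relays are to decode
    \[
        \bm{u}_1=\bm{x}_1+\floor{h_{1,2}\bm{x}_2},\qquad
        \bm{u}_2=\floor{h_{2,1}\bm{x}_1}+\bm{x}_2.
    \]
    Take a lattice $\Lambda\subset\Z^T$ with large minimum distance.
    Transmitter one uses only words for which $\bm{x}_1$ and
    $\floor{h_{2,1}\bm{x}_1}$ lie in two prescribed cosets of $\Lambda$.
    Transmitter two does likewise with $\bm{x}_2$ and
    $\floor{h_{1,2}\bm{x}_2}$. Then each $\bm{u}_m$ lies in a known coset of
    $\Lambda$ and can be decoded. If $\Lambda$ has index $p$, the best choice
    of cosets keeps at least a fraction $p^{-2}$ of each transmitter's words.
    Neither $\Lambda$ nor $p$ depends on the gains or on the power.
\end{example}

The functions behind Theorem~\ref{thm:main} are nonlinear, whereas those in
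\cite{niesen12} are linear in submessages over a finite field. A small change
makes ours linear in submessages over the integers.

\begin{theorem}
    \label{thm:linear}
    For every invertible $\bm{H}$ there are constants $c$ and $P_0$ with the
    following property. For each $P\geq P_0$ there are integers $J\geq 1$ and
    $\alpha_{m,k,j}$, independent of $n$, such that the functions
    \begin{equation}
        \label{eq:linear}
        \bm{u}_m=\sum_{k=1}^K\sum_{j=0}^{J-1}\alpha_{m,k,j}\bm{w}_{k,j}\in\Z^n
    \end{equation}
    of the messages $w_k=(\bm{w}_{k,j})_{j=0}^{J-1}$, with
    $\bm{w}_{k,j}\in\{0,1\}^n$, are invertible. As $n\to\infty$, they can be
    computed with vanishing error probability at rate at least
    $\frac{K}{2}\log(P)-c\log\log(P)$.
\end{theorem}

This also implies the lower bound in \eqref{eq:nw}, after enlarging $c_2$ to
cover $2\leq P\leq P_0$.

\begin{remark}
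    As in \cite{niesen12}, the transmitters use their knowledge of $\bm{H}$.
    Our results say nothing about the case in which they lack it.
\end{remark}

\section{Preliminaries: Additive Checksums}
\label{sec:prelim}

We need an additive checksum that tells nearby integer vectors apart. The
proof is the standard Gilbert--Varshamov averaging argument (compare
\cite{loeliger97}).

\begin{lemma}
    \label{lem:checksum}
    For all positive integers $\rho$ and $T$, there are a prime
    $p\leq 2(e(4\rho+1))^T$ and an additive map $\sigma\colon\Z^T\to\Z_p$ that
    is injective on $\{\bm{v}\in\Z^T:\norm{\bm{v}-\bm{y}}_1\leq\rho T\}$ for
    every $\bm{y}\in\R^T$.
\end{lemma}

\begin{IEEEproof}
    Let $\mc{B}\defeq\{\bm{v}\in\Z^T:\norm{\bm{v}}_1\leq 2\rho T\}$. By
    additivity and the triangle inequality, it suffices that $\sigma$ vanish
    at no nonzero point of $\mc{B}$. The unit cubes centered at the points of
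    $\mc{B}$ lie in the $\ell_1$ ball of radius $(2\rho+\frac12)T$. Comparing
    volumes,
    \[
        \abs{\mc{B}}\leq\frac{((4\rho+1)T)^T}{T!}\leq(e(4\rho+1))^T.
    \]
    By Bertrand's postulate, there is a prime $p$ with
    $\abs{\mc{B}}<p\leq 2\abs{\mc{B}}$. As $p>\abs{\mc{B}}>2\rho T$, every
    nonzero $\bm{v}\in\mc{B}$ is nonzero modulo $p$. Put
    $\sigma(\bm{v})\defeq\sum_t s_tv_t \bmod p$ with $\bm{s}$ uniform on
    $\Z_p^T$. Each nonzero $\bm{v}\in\mc{B}$ has $\sigma(\bm{v})=0$ with
    probability $1/p$. Since $\abs{\mc{B}}/p<1$, some $\bm{s}$ avoids all of
    these events.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof1}

\subsection{Description of Communication Scheme}

Transmitter $k$ draws its symbols from an equally spaced constellation
$\mc{X}_k$, coarse enough that rounding loses no information. It sorts the
words in $\mc{X}_k^T$ by the checksums of their $K$ rounded images and uses
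the largest class as its codebook. Each relay then knows the checksum of its
function in advance, and looks for the integer vector near its observation
that has this checksum.

\subsection{Detailed Proof of Achievability}

The constellations come from the following lemma, proved in
Section~\ref{sec:proof1_constellation}.

\begin{lemma}
    \label{lem:constellation}
    There are finite sets $\mc{X}_1,\ldots,\mc{X}_K\subset[0,\sqrt{P}]$ with
    \[
        \sum_{k=1}^K\log\abs{\mc{X}_k}\geq\bar{C}(\bm{H},P)-K\log(2K^2)
    \]
    such that the map
    $\bm{\xi}\mapsto\bigl(\sum_{k}\floor{h_{m,k}\xi_k}\bigr)_{m=1}^K$ is
    injective on $\mc{X}_1\times\cdots\times\mc{X}_K$.
\end{lemma}

Let $T\geq 3$, and take $p$ and $\sigma$ from Lemma~\ref{lem:checksum} with
$\rho=K+1$. Then $p\leq 2(9eK)^T\leq(32K)^T$.

\emph{Encoding.} Give each word $\bm{x}\in\mc{X}_k^T$ the label
\[
    \bigl(\sigma(\floor{h_{1,k}\bm{x}}),\ldots,
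    \sigma(\floor{h_{K,k}\bm{x}})\bigr)\in\Z_p^K.
\]
By the pigeonhole principle, some label $(\gamma_{1,k},\ldots,\gamma_{K,k})$
is shared by at least $\abs{\mc{X}_k}^T/p^K$ words. These words form the
codebook of transmitter $k$, with one message for each word. They satisfy the
power constraint. Since $2K^2\leq(2K)^K$, the rate is at least
\begin{align*}
    \sum_{k=1}^K\log\abs{\mc{X}_k}-\frac{K^2}{T}\log(p)
    &\geq\bar{C}(\bm{H},P)-K^2\log(2K)-K^2\log(32K)\\
    &=\bar{C}(\bm{H},P)-2K^2\log(8K).
\end{align*}

\emph{Functions.} Relay $m$ is to compute
\[
    \bm{u}_m\defeq\sum_{k=1}^K\floor{h_{m,k}\bm{x}_k}\in\Z^T,
\]
a deterministic function of the messages. By Lemma~\ref{lem:constellation},
applied at each time, $(\bm{u}_1,\ldots,\bm{u}_K)$ determines the codewords
and hence the messages. The functions are thus invertible.

\emph{Decoding.} By additivity, $\sigma(\bm{u}_m)=\sum_k\gamma_{m,k}$ whatever
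the messages are. Relay $m$ outputs the integer vector that has this checksum
and lies within $\ell_1$ distance $(K+1)T$ of $\bm{y}_m$. By
Lemma~\ref{lem:checksum} there is at most one; if there is none, the output is
arbitrary. Each entry of $\bm{y}_m-\bm{z}_m-\bm{u}_m$ is a sum of $K$
fractional parts, so
\[
    \norm{\bm{y}_m-\bm{u}_m}_1\leq KT+\norm{\bm{z}_m}_1.
\]
The relay is therefore correct whenever $\norm{\bm{z}_m}_1\leq T$. The mean
absolute value of a standard Gaussian is $\sqrt{2/\pi}<1$. By the law of large
numbers, all $K$ relays are correct with probability tending to one as
$T\to\infty$. This proves the lower bound.

\subsection{Proof of Lemma~\ref{lem:constellation}}
\label{sec:proof1_constellation}

As in successive decoding for vector multiple-access channels
\cite{varanasi97}, take the Cholesky factorization
$\bm{I}+P\bm{H}^\T\bm{H}=\bm{G}^\T\bm{G}$. Here $\bm{G}$ is upper triangular
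with positive diagonal entries $g_1,\ldots,g_K$, and
$\sum_k\log(g_k)=\bar{C}(\bm{H},P)$. Set $d\defeq 2K^2$ and
\[
    \mc{X}_k\defeq\bigl\{jd\sqrt{P}/g_k:\ j=0,1,\ldots,\floor{g_k/d}\bigr\}.
\]
Then $\abs{\mc{X}_k}\geq g_k/d$, which gives the size bound.

Let $\bm{\xi}\neq\bm{\xi}'$ be in $\mc{X}_1\times\cdots\times\mc{X}_K$, and put
$\bm{v}\defeq(\bm{\xi}-\bm{\xi}')/\sqrt{P}\in[-1,1]^K$. If $k$ is the last
index with $v_k\neq 0$, then entry $k$ of $\bm{G}\bm{v}$ is $g_kv_k$, which has
magnitude at least $d$. Hence
\[
    \norm{\bm{H}(\bm{\xi}-\bm{\xi}')}^2
    =\norm{\bm{G}\bm{v}}^2-\norm{\bm{v}}^2\geq d^2-K>K^3.
\]
If $\bm{\xi}$ and $\bm{\xi}'$ had the same image, each entry of
$\bm{H}(\bm{\xi}-\bm{\xi}')$ would be a difference of two numbers in $[0,K)$.
The left side would then be less than $K^3$, a contradiction.
\hfill\IEEEQED

\subsection{Proof of the Upper Bound}

This is the usual converse. Consider a code of rate $R$ with error probability
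below $\eta\leq 1/2$. The messages are independent, so the inputs at time $t$
have a diagonal covariance matrix $\bm{D}_t$, and
$\frac1T\sum_t\bm{D}_t\preceq P\bm{I}$. Gaussians maximize entropy for a given
covariance, and $\log\det$ is concave and increasing. Therefore
\[
    I(w_1,\ldots,w_K;\bm{y}_1,\ldots,\bm{y}_K)
    \leq\sum_{t=1}^T\tfrac12\log\det\bigl(\bm{I}+\bm{H}\bm{D}_t\bm{H}^\T\bigr)
    \leq T\bar{C}(\bm{H},P).
\]
By invertibility, the outputs together determine the messages with error
probability below $\eta$. Fano's inequality gives
$(1-\eta)R\leq\bar{C}(\bm{H},P)+\mc{H}_2(\eta)$, where $\mc{H}_2$ is the
binary entropy function. Letting $\eta\to 0$ completes the proof of
Theorem~\ref{thm:main}. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:linear}}
\label{sec:proof2}

We now round the contribution of each message bit separately, and we transmit
the checksums instead of fixing them. Implied constants depend only on $K$ and
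$\bm{H}$. Let $\kappa$ be the largest absolute row sum of $\bm{H}^{-1}$, and
set
\[
    N\defeq K\ceil{\log(P)},\qquad
    \Delta\defeq\kappa N,\qquad
    J\defeq\floor{\log(\sqrt{P}/\Delta)},\qquad
    \alpha_{m,k,j}\defeq\floor{h_{m,k}\Delta 2^j}.
\]
For large $P$, we have $1\leq J\leq\frac12\log(P)$ and
$J=\frac12\log(P)-O(\log\log(P))$.

In the first $n$ channel uses, transmitter $k$ sends
$\bm{x}_k\defeq\Delta\sum_j2^j\bm{w}_{k,j}\in[0,\sqrt{P}]^n$. With $\bm{u}_m$
as in \eqref{eq:linear}, each entry of $\sum_kh_{m,k}\bm{x}_k-\bm{u}_m$ is a
sum of at most $KJ\leq N$ fractional parts, and so lies in $[0,N)$. Suppose
that two message tuples give the same $(\bm{u}_m)_{m=1}^K$. At each time, their
input vectors $\bm{\xi},\bm{\xi}'\in(\Delta\Z)^K$ satisfy
$\norm{\bm{H}(\bm{\xi}-\bm{\xi}')}_\infty<N$. Then
$\norm{\bm{\xi}-\bm{\xi}'}_\infty<\Delta$, so $\bm{\xi}=\bm{\xi}'$. By
uniqueness of binary expansions, the functions are invertible.

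Take $p$ and $\sigma$ from Lemma~\ref{lem:checksum} with length $n$ and
$\rho=N+1$. Then $\log(p)\leq n\ell$, where
$\ell\defeq\log(2e(4N+5))=O(\log\log(P))$. Transmitter $k$ knows the checksum
$\sigma\bigl(\sum_j\alpha_{m,k,j}\bm{w}_{k,j}\bigr)$, which is zero if
$h_{m,k}=0$. For each pair $(m,k)$ with $h_{m,k}\neq 0$, it sends this checksum
to relay $m$ in $\ceil{4n\ell/\log(P)}$ further channel uses, during which the
other transmitters are silent. This needs rate at most $\frac14\log(P)$, which
for large $P$ is below the capacity $\frac12\log(1+h_{m,k}^2P)$ of the link. By
the coding theorem for the Gaussian channel \cite[Chapter~9]{cover06}, it can
be done with power $P$ and vanishing maximal error probability.

Relay $m$ adds its checksums to obtain $\sigma(\bm{u}_m)$. As before, this and
the first $n$ outputs determine $\bm{u}_m$ whenever the noise in those outputs
has $\ell_1$ norm at most $n$. The probability of this tends to one. The total
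block length is at most $n(1+\tau)+K^2$, where $\tau\defeq 4K^2\ell/\log(P)$.
The limiting rate is thus at least
\[
    \frac{KJ}{1+\tau}\geq KJ-KJ\tau\geq KJ-2K^3\ell
    =\frac{K}{2}\log(P)-O(\log\log(P)),
\]
as claimed. \hfill\IEEEQED

\section{Conclusion}
\label{sec:conclusion}

We showed that the computation capacity is within a constant of the MIMO
bound for every channel matrix, which contains the degrees-of-freedom theorem
of Niesen and Whiting. The arithmetic nature of the gains plays no role. Our
gap is of order $K^2\log(K)$ because each transmitter fixes one checksum per
relay. We do not know the smallest possible gap.

\appendices

\section{The Upper Bound for the Lattice Scheme}

For completeness, we also derive the other theorem of \cite{niesen12}. Let
$K\geq 2$, and let $\bm{h}_m$ and $\bm{a}_m$ denote the rows of $\bm{H}$ and
$\bm{A}$. The rate of the lattice scheme is
\[
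    R_{\mathsf{L}}(\bm{H},P)\defeq\max_{\bm{A}}\sum_{k=1}^K
    \min_{m:a_{m,k}\neq 0}\frac12\log
    \frac{1+P\norm{\bm{h}_m}^2}{F(\bm{h}_m,\bm{a}_m)},
\]
where $\bm{A}$ ranges over the integer $K\times K$ matrices of full rank and
\[
    F(\bm{h},\bm{a})
    \defeq\norm{\bm{a}}^2
    +P\bigl(\norm{\bm{h}}^2\norm{\bm{a}}^2-(\bm{h}\bm{a}^\T)^2\bigr)
    =\norm{\bm{a}}^2+P\sum_{i<j}(h_ia_j-h_ja_i)^2.
\]
We show that, for almost every $\bm{H}$, there is a constant $c_1$ such that
\begin{equation}
    \label{eq:lattice}
    R_{\mathsf{L}}(\bm{H},P)\leq\tfrac12\log(P)+c_1\log\log(P)
    \qquad\text{for all $P\geq 3$}.
\end{equation}
This implies \cite[Theorem~1]{niesen12}, which has $1/(1+1/K)$ in place of
$1/2$. The coefficient $1/2$ is due to \cite{ordentlich14}, and the argument is
the classical Borel--Cantelli one.

For $h_1\neq 0$ and integers $q\geq 1$, put $\theta_j\defeq h_j/h_1$ and
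$\delta(q)\defeq\max_{j\geq 2}\operatorname{dist}(q\theta_j,\Z)$. Let
$\psi(x)\defeq(x\log^2(2x))^{-1/(K-1)}$, which decreases on $[1,\infty)$ from
$\psi(1)=1$. In any unit cube, the set of $(\theta_2,\ldots,\theta_K)$ with
$\delta(q)<\psi(q)$ has measure at most $(2\psi(q))^{K-1}$. This is summable in
$q$, and $\delta(q)>0$ for all $q$ when $\theta_2$ is irrational. By the
Borel--Cantelli lemma and Fubini's theorem, almost every $\bm{h}$ admits a
$b\in(0,1]$ with $\delta(q)\geq b\psi(q)$ for all $q\geq 1$.

Let $Q\defeq P^{(K-1)/(2K)}$, and let $\bm{a}$ be a nonzero integer vector.
If $\abs{a_1}\geq Q$, then $F\geq P^{1-1/K}$. If $1\leq\abs{a_1}<Q$, then
\[
    F\geq Ph_1^2\delta^2(\abs{a_1})\geq Ph_1^2b^2\psi^2(Q)
    =h_1^2b^2P^{1-1/K}\log^{-4/(K-1)}(2Q).
\]
If $a_1=0$, then $F\geq Ph_1^2$, so the last bound holds again. Apply this to
every row of $\bm{H}$. Each of the $K$ summands in $R_{\mathsf{L}}$ is then at
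most $\frac{1}{2K}\log(P)+O(\log\log(P))$, uniformly in $\bm{A}$ and $P\geq 3$.
This proves \eqref{eq:lattice}.

\end{document}
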